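# Commutative dg algebras over differential operators without the affine hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Brino, Pištalo and Poncin constructed a finitely generated model structure on non-negatively graded quasi-coherent commutative dg $\mathcal D_X$-algebras over a smooth affine variety $X$. We extend it to every smooth variety, and to Lie algebroids on arbitrary, possibly singular, divisorial schemes in characteristic zero. The extension is proper and finitely generated, and its fibrations are explicit. Its cofibrations are exactly the maps that are cofibrations on affine opens. This rests on a nonlinear, global form of the Raynaud–Gruson theorem on locality of projectivity. For smooth schemes of finite type, a model structure with these local cofibrations exists if and only if the diagonal is affine.

## 1. Introduction

### Previously known results

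Let $k$ be a field of characteristic zero. For a smooth affine variety $X$, with $k$ algebraically closed, the main theorem of [DPP1] gives a finitely generated model structure on non-negatively graded quasi-coherent commutative dg $\mathcal D_X$-algebras. The weak equivalences are the quasi-isomorphisms, the fibrations are the maps surjective in positive degrees, and the cofibrations are the retracts of relative Sullivan algebras. Koszul–Tate resolutions become cofibrant replacements. Properness is proved in [DPP2]. Both papers describe affineness as necessary, because projective modules are lacking in general.

Over non-affine bases, semi-free resolutions are available without a model structure [BD, PP], and derived $\mathcal D$-algebras have been studied with $\infty$-categories [KSY]. Complexes of quasi-coherent $\mathcal O$-modules carry flat and locally projective model structures [G, EGPT], and there are general theorems transferring model structures to commutative monoids [W, PS].

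Such transfers describe cofibrations by global cell attachments. They do not say whether an algebra that is a Koszul–Tate resolution on each chart is cofibrant. The relevant local-to-global results I know concern modules [RG] and finitely presented locally polynomial algebras over a ring [BCW].

### Setting

A $k$-scheme $X$ is **divisorial** if it has a finite cover by affine opens $U_i=X_{s_i}$, where $s_i$ is a section of a line bundle $L_i$. Examples are affine schemes, quasi-projective schemes, and smooth schemes of finite type with affine diagonal (see §7). In particular, every smooth variety is divisorial.

Vector bundles have finite rank, and all sheaves are quasi-coherent. Let $\mathfrak g$ be a Lie algebroid on $X$ that is a vector bundle, and let $\mathcal D$ be its enveloping algebra. The main case is $X$ smooth, $\mathfrak g=T_X$ and $\mathcal D=\mathcal D_X$. The case $\mathfrak g=0$, $\mathcal D=\mathcal O$ is also allowed. On singular $X$ we make no claim about crystals.

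Write $\mathsf{gA}(X)$ for the category of non-negatively graded, graded-commutative, unital $\mathcal D$-algebras. Write $\mathsf{dgA}(X)$ for the category of such algebras with a $\mathcal D$-linear differential of degree $-1$. The free algebra on a graded $\mathcal O$-module, or on a complex, is
$$\mathbb F(M)=\operatorname{Sym}_{\mathcal O}(\mathcal D\otimes_{\mathcal O}M).$$

We need three definitions.

**Softness.** Call a sheaf $K$ **soft** if $H^q(X,E\otimes K)=0$ for all $q>0$ and all vector bundles $E$. A **soft surjection** is an epimorphism with soft kernel. For graded objects, this is required in every degree. On an affine scheme every sheaf is soft.

**Projectivity.** On an affine scheme, a map $A\to B$ of graded algebras is **projective** if $B$ is a retract, under $A$, of a differential polynomial algebra
$$A\{x_\lambda\}=A\otimes\mathbb F\Big(\bigoplus_\lambda\mathcal O x_\lambda\Big)$$
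on an arbitrary set of homogeneous variables. Equivalently, the map has the left lifting property against surjections. A map in $\mathsf{gA}(X)$ is **locally projective** if it is projective on the members of some affine open cover.

**Cells.** Let $E'\subset E$ be a subbundle, meaning that $E'$, $E$ and $E/E'$ are vector bundles. For $m\geq1$, let $\operatorname{Disk}^m(E)$ be the complex $E\xrightarrow{\rm id}E$ in degrees $m,m-1$. Let $\operatorname{Disk}^0(E)$ be $E$ in degree $0$. Let $\operatorname{Disk}^m(E',E)$ be the subcomplex obtained by replacing the degree $m$ term by $E'$. Put
$$
\begin{aligned}
\mathsf I&=\{\mathbb F\operatorname{Disk}^m(E',E)\to\mathbb F\operatorname{Disk}^m(E)\ :\ m\ge0,\ E'\subset E\},\\
\mathsf J&=\{\mathbb F\operatorname{Disk}^m(E')\to\mathbb F\operatorname{Disk}^m(E)\ :\ m\ge1,\ E'\subset E\}.
\end{aligned}
$$
A **twisted relative Sullivan algebra** is a transfinite composite of pushouts of maps in $\mathsf I$. Allowing only $(E',E)=(0,\mathcal O)$ gives the relative Sullivan algebras of [DPP1].

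### New results

**Theorem A.** *Let $X$ be divisorial. Then $\mathsf{dgA}(X)$ has a proper, finitely generated model structure with generating sets $\mathsf I$ and $\mathsf J$. The weak equivalences are the quasi-isomorphisms. The fibrations are the maps that are soft surjections in every positive degree. For a map $f$, the following are equivalent.*

1. *$f$ is a cofibration.*
2. *$f$ is a retract of a twisted relative Sullivan algebra.*
3. *On every affine open, $f$ is a retract of a relative Sullivan algebra.*
4. *The same holds on the members of some affine open cover.*
5. *The underlying map of graded algebras is locally projective.*

For smooth affine $X$, this is exactly the model structure of [DPP1]. Existence of the model structure is the easier part of Theorem A. The implication (5)⇒(1) depends on the next theorem, which has no finiteness hypothesis on the algebras.

**Theorem B.** *Let $X$ be divisorial. A map in $\mathsf{gA}(X)$ is locally projective if and only if it has the left lifting property against all soft surjections in $\mathsf{gA}(X)$.*

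For $X=\operatorname{Spec}R$ and $\mathfrak g=0$, this says that being a retract of a polynomial $R$-algebra is Zariski local on $\operatorname{Spec}R$. Applied to symmetric algebras, it recovers the Zariski locality of projective modules over $\mathbb Q$-algebras. To my knowledge, Theorem B and the implication (4)⇒(1) are new even for affine $X$.

**Theorem C.** *The homotopy theory of Theorem A is obtained by gluing those of the affine opens $U_i$, in the precise sense of §6.*

**Theorem D.** *Let $X$ be smooth of finite type over $k$, not necessarily separated, and let $\mathcal D=\mathcal D_X$. The following are equivalent.*

1. *$X$ has affine diagonal.*
2. *$\mathsf{dgA}(X)$ has a model structure whose weak equivalences are the quasi-isomorphisms and whose cofibrations are the maps that are cofibrations on all affine opens.*
3. *$\mathsf{dgA}(X)$ has a model structure whose weak equivalences are the quasi-isomorphisms and whose cofibrant objects are degreewise $\mathcal O$-flat.*

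We also show that neither the softness nor the twisting in Theorem A can be dropped.

### Sources of the ideas

The passage from finite to countable to arbitrary presentation follows Raynaud–Gruson [RG] and Kaplansky [K]; compare [EGPT] for sheaves. Filtering a kernel by direct images from affine opens is inspired by Positselski's antilocality [P]. The choice of fibrations follows Hovey's cotorsion pair viewpoint [H2]. The functor in §3 is modelled on Thom–Sullivan totalization. The implication (3)⇒(1) of Theorem D adapts an argument of Slávik and Šťovíček [SS] to $\mathcal D$-modules.

## 2. Preliminaries

Until §7, $X$ is divisorial, with cover $U_1,\dots,U_n$ as above. Affine opens of the form $X_s$ are a basis of the topology, so this cover can be chosen to refine any given one.

For nonempty $S\subset\{1,\dots,n\}$, the intersection $U_S=\bigcap_{i\in S}U_i$ is affine, and so is its inclusion $j_S$ into $X$. Put $\mathcal O_S=j_{S*}\mathcal O_{U_S}$. This is an $\mathcal O$-flat $\mathcal D$-algebra, and $\mathcal O_S\otimes G=j_{S*}j_S^*G$. Call $G$ **$i$-local** if $G\to\mathcal O_{\{i\}}\otimes G$ is an isomorphism. We write $E[e]$ for $E$ placed in degree $e$.

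We use four standard facts.

**(F1)** Every section of a sheaf $G$ over $U_i$ lies in the image of a global map $L_i^{-N}\to G$ for all large $N$. In particular, vector bundles generate the category of sheaves.

**(F2)** The categories $\mathsf{gA}(X)$ and $\mathsf{dgA}(X)$, and their undercategories, are locally finitely presentable. Indeed, they are categories of algebras for finitary monads on graded sheaves or complexes. Filtered colimits and finite limits are computed on sections over affine opens. Free algebras on bounded complexes of vector bundles are finitely presented. Restriction to an affine open preserves colimits and finitely presented objects, because it has a right adjoint that preserves filtered colimits.

**(F3)** For a vector bundle $E$ and a $\mathcal D$-module $M$, the natural $\mathcal D$-linear map
$$\mathcal D\otimes(E\otimes M)\to(\mathcal D\otimes E)\otimes M$$
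is an isomorphism. Here the source is an induced module and the target is a tensor product of $\mathcal D$-modules. By the Poincaré–Birkhoff–Witt theorem [R], the associated graded map is the identity of $\operatorname{Sym}\mathfrak g\otimes E\otimes M$.

**(F4)** Let $\check C^p=\bigoplus_{|S|=p+1}\mathcal O_S$ be the Čech complex, with differential $\delta$ and cocycle sheaves $\check Z^p$. The augmented complex $\mathcal O\to\check C^\bullet$ is the colimit over $N$ of the Koszul complexes
$$\bigotimes_i\big(\mathcal O\xrightarrow{s_i^N}L_i^N\big).$$
These complexes and their colimit are contractible on each $U_i$. Hence **each $\check Z^p$ is a sequential colimit of vector bundles**. Dimension shifting gives
$$H^q(X,G)\cong H^1(X,\check Z^{q-1}\otimes G)\qquad(q\geq1).$$
In particular, $H^q(X,G)=0$ for $q>n$.

**Lemma 2.1.**

1. *A monomorphism $G'\to G$ whose cokernel is a vector bundle is a pushout of a subbundle inclusion.*
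2. *A map of sheaves is a soft surjection if and only if it has the right lifting property against all subbundle inclusions.*
3. *Let $\cdots\to K_1\to K_0\to0$ be exact. Then $K_m$ is soft for all $m\geq1$ if and only if the cycle sheaves $Z_mK$ are soft for all $m\geq0$.*

*Proof.* (1) By (F1), choose a vector bundle $E$ and a map $E\to G$ that surjects onto $G/G'$. Put $E'=\ker(E\to G/G')$. Then $G=G'\sqcup_{E'}E$.

(2) Let $p$ be a soft surjection with kernel $K$. A lifting problem against $E'\subset E$ is solvable on affine opens. Its local solutions form a torsor under $(E/E')^\vee\otimes K$, and this torsor is trivial by softness.

Conversely, suppose $p$ has the lifting property. Taking $E'=0$ shows that $p$ is an epimorphism. Its pullback $K\to0$ also has the lifting property. By (1), every extension of a vector bundle by $K$ therefore splits. Thus $H^1(X,E\otimes K)=0$ for every vector bundle $E$. Cohomology commutes with filtered colimits, so (F4) gives the vanishing in all positive degrees.

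(3) Use the sequences $0\to Z_mK\to K_m\to Z_{m-1}K\to0$. Soft sheaves are closed under extensions, which gives one direction. In the other direction, for $q\geq1$,
$$H^q(X,E\otimes Z_mK)\cong H^{q+n}(X,E\otimes Z_{m+n}K)=0.\qquad\square$$

## 3. A factorization built from the Čech complex

The aim of this section is the following statement. Its second map has a structure that reduces lifting problems to the charts. Its first map has a global lifting property on finitely presented pieces.

**Proposition 3.1.** *Put $r=2^n-1$. Every map $A\to B$ in $\mathsf{gA}(X)$ factors as $A\to Q\to B$ with the following properties.*

*(a) The map $Q\to B$ is a composite of surjections $Q=Q^r\to\cdots\to Q^0=B$, each of whose kernels is $i$-local for some $i$.*

*(b) Let $C\to\bar C$ be a soft surjection of $A$-algebras. For any $A$-algebra maps $F\to Q\to\bar C$ with $F$ finitely presented over $A$, the composite lifts to an $A$-algebra map $F\to C$.*

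Let $M$ be a simplicial sheaf. Regard a nonempty $S\subset\{1,\dots,n\}$ as an ordered set and write $M_S=M_{|S|-1}$. For $S\subset S'$ there is a face map $M_{S'}\to M_S$ and a restriction map $\mathcal O_S\to\mathcal O_{S'}$. Define
$$T(M)=\operatorname{eq}\Big(\prod_S\mathcal O_S\otimes M_S\rightrightarrows\prod_{S\subset S'}\mathcal O_{S'}\otimes M_S\Big).$$
Componentwise multiplication defines a lax symmetric monoidal structure
$$\mu:T(M)\otimes T(M')\to T(M\otimes M'),$$
where simplicial sheaves are tensored levelwise. On simplicial $\mathcal D$-modules, all these maps are $\mathcal D$-linear.

**Lemma 3.2.**

1. *The functor $T$ is exact and preserves colimits. For a sheaf $G$, regarded as a constant simplicial sheaf, $T(G)=G$ and $T(M)\otimes G\cong T(M\otimes G)$.*
2. *$T(\mathcal O[\Delta^m]/\mathcal O[\partial\Delta^m])\cong\check Z^m$.*
3. *The map $\mu$ is an isomorphism.*

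*Proof.* Let $(NM,\partial)$ be the normalized complex. By the Dold–Kan correspondence, a section of $M_S$ is a chain map from the normalized chains of the simplex $\Delta^S$ to $NM$. This is a family $(c_R)_{\emptyset\ne R\subset S}$, with $c_R\in N_{|R|-1}M$, such that $\partial c_R$ is the alternating sum of the values on the facets of $R$.

The equalizer condition says that $c_R$ comes from $\mathcal O_R\otimes N_{|R|-1}M$ and is independent of $S\supset R$. Therefore
$$T(M)=\Big\{(c_p)\in\bigoplus_p\check C^p\otimes N_pM\ :\ \delta c_p=\partial c_{p+1}\text{ for all }p\geq0\Big\}.$$
This proves (2) and $T(G)=G$.

On $U_i$, choose splittings $\check C^p=\check Z^p\oplus W^p$, so that $\delta:W^p\to\check Z^{p+1}$ is an isomorphism. Write $c_p=z_p+w_p$. The equations become $\delta w_p=\partial z_{p+1}$ and $\partial w_{p+1}=0$. The first family of equations determines the $w_p$, and it implies the second because $\partial^2=0$. Thus, naturally in $M$,
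$$T(M)|_{U_i}\cong\bigoplus_p(\check Z^p\otimes N_pM)|_{U_i}.\tag{3.1}$$
This proves the rest of (1).

For (3), note that every simplicial sheaf has a presentation by direct sums of objects $k[\Delta^m]\otimes_kG$. By (1), we may therefore assume that $M=V\otimes_k\mathcal O$ and $M'=V'\otimes_k\mathcal O$ for simplicial vector spaces $V,V'$. By (3.1), the source and target of $\mu$ are then flat. Let $\mathcal G$ be the class of sheaves $G$ for which $\mu\otimes G$ is an isomorphism. It is closed under filtered colimits and has the two-out-of-three property for short exact sequences.

Say that $G$ has *type $i$* if, for each $l\le i$, the map $s_l:G\to G\otimes L_l$ is zero or invertible. We show by descending induction on $i$ that $\mathcal G$ contains all sheaves of type $i$.

Let $G\neq0$ have type $n$, and let $\Sigma$ be the set of indices for which $s_l$ is invertible. This set is nonempty, since $G|_{U_l}=0$ for $l\notin\Sigma$. We have $\mathcal O_S\otimes G=G$ for $S\subset\Sigma$, and $\mathcal O_S\otimes G=0$ otherwise. Projection to the $\Sigma$-component therefore identifies $T(M)\otimes G$ with $V_\Sigma\otimes_kG$. This projection is multiplicative, so $\mu\otimes G$ becomes the identity of $V_\Sigma\otimes V'_\Sigma\otimes G$.

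Now let $G$ have type $i-1$. The target of $G\to\mathcal O_{\{i\}}\otimes G$ has type $i$. The kernel and cokernel vanish on $U_i$, so each is the union of its subsheaves killed by $s_i^N$. The successive quotients of these filtrations have type $i$. Hence the target, kernel and cokernel lie in $\mathcal G$, and so does $G$.

Finally, $\mathcal O$ has type $0$, so $\mu$ is an isomorphism. $\square$

Apply $T$ in each internal degree. By Lemma 3.2, it sends simplicial graded $\mathcal D$-algebras to graded $\mathcal D$-algebras. It preserves symmetric algebras, filtered colimits, and pushouts, which are relative tensor products. By (F3), naturally in a simplicial set $Y$,
$$T\,\mathbb F\big(E[e]\otimes\mathcal O[Y]\big)\cong\mathbb F\big(E[e]\otimes T(\mathcal O[Y])\big).\tag{3.2}$$

*Proof of Proposition 3.1.* In simplicial objects of $\mathsf{gA}(X)$, apply the small object argument to the maps
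$$\mathbb F(E[e]\otimes\mathcal O[\partial\Delta^m])\to\mathbb F(E[e]\otimes\mathcal O[\Delta^m]),$$
where $E$ is a vector bundle and $e,m\ge0$. We obtain a factorization $A\to R\to B$ of the map of constant simplicial algebras. Put $Q=T(R)$.

*(a)* Let $K=\ker(R\to B)$. The lifting property of $R\to B$ and (F1) show that $R\to B$ is surjective. They also show that all the matching maps
$$K_S\to K_{\partial S}:=\lim_{\emptyset\ne S'\subsetneq S}K_{S'}$$
are surjective. By exactness of $T$, we have $Q/T(K)=B$.

List the nonempty subsets as $S_1,\dots,S_r$, in order of nondecreasing cardinality. Let $\mathfrak k^t\subset T(K)$ consist of the families whose components at $S_1,\dots,S_t$ vanish. These are $\mathcal D$-stable ideals of $Q$, with $\mathfrak k^0=T(K)$ and $\mathfrak k^r=0$. Projection gives an injection
$$\mathfrak k^{t-1}/\mathfrak k^t\to\mathcal O_{S_t}\otimes\ker(K_{S_t}\to K_{\partial S_t}).$$

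This map is also surjective. Over an affine open, take a section of the target as the component at $S_t$, and take the earlier components to be zero. For each later $S$, the components already chosen define a section of $\mathcal O_S\otimes K_{\partial S}$. Lift it to $\mathcal O_S\otimes K_S$ and continue.

Thus $\mathfrak k^{t-1}/\mathfrak k^t$ is $i$-local for any $i\in S_t$. Set $Q^t=Q/\mathfrak k^t$.

*(b)* Call an $A$-algebra *good* if it has the property required of $Q$ in (b). The algebra $A$ is good, and filtered colimits of good algebras are good.

Let $H$ be good, and let $H'$ be its pushout along $\mathbb F(E'[e])\to\mathbb F(E[e])$ for a subbundle $E'\subset E$. We claim that $H'$ is good. Write $H$ as a filtered colimit of finitely presented $A$-algebras $H_\alpha$ through which the attaching map factors compatibly. Then $H'$ is the colimit of the corresponding pushouts $H'_\alpha$. Given $F\to H'\to\bar C$, the first map factors through some $H'_\alpha$. Lift $H_\alpha\to\bar C$ using goodness of $H$, and extend the lift to $H'_\alpha$ by Lemma 2.1(2). This proves the claim.

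By Lemma 2.1(1), the claim also holds for any inclusion $G'\subset G$ whose quotient is a vector bundle. It then holds whenever $G/G'$ is a filtered colimit of vector bundles $V_N$, because $G=\operatorname{colim}_N(G\times_{G/G'}V_N)$ under $G'$.

By (3.2) and Lemma 3.2, $A\to Q$ is a transfinite composite of pushouts of maps $\mathbb F(G'[e])\to\mathbb F(G[e])$ with $G'\subset G$ and $G/G'\cong E\otimes\check Z^m$. By (F4), these quotients are filtered colimits of vector bundles. Hence $Q$ is good. $\square$

## 4. Proof of Theorem B

Suppose first that $A\to B$ lifts against soft surjections. By Lemma 2.1(2) and the small object argument, it is a retract of a transfinite composite of pushouts of maps $\mathbb F(E'[e])\to\mathbb F(E[e])$, with $E'\subset E$ a subbundle. On an affine open, these maps lift against all surjections. So $A\to B$ is projective on every affine open.

Conversely, let $A\to B$ be locally projective. Choose the cover so that there are maps of $A|_{U_i}$-algebras
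$$B|_{U_i}\xrightarrow{\iota_i}P_i=A|_{U_i}\{x_\lambda:\lambda\in\Lambda_i\}\xrightarrow{\rho_i}B|_{U_i},\qquad\rho_i\iota_i=\mathrm{id}.$$
Fix a soft surjection $C\to\bar C$ of $A$-algebras and an $A$-algebra map $B\to\bar C$. We must lift the latter to $C$.

### 4.1. The countably presented case

Assume that $B=\operatorname{colim}_{m\in\mathbb N}F_m$, where $F_0=A$ and each $F_m$ is finitely presented over $A$. The transition maps need not be injective. "Restriction to $F_m$" means composition with the canonical map.

For $m\le m'$, write $m\ll m'$ if the following holds for each $i$. There are a subalgebra $P'_i\subset P_i$ generated by finitely many of the variables, and $A|_{U_i}$-algebra maps
$$F_m|_{U_i}\xrightarrow{a_i}P'_i\xrightarrow{b_i}F_{m'}|_{U_i},$$
such that $a_i$ is induced by $\iota_i$, the map $b_i$ lifts $\rho_i|_{P'_i}$, and $b_ia_i$ is the transition map.

We have $0\ll0$, and every $m$ satisfies $m\ll m'$ for some $m'$. Indeed, finite presentation gives first $a_i$ and then $b_i$. The map $b_ia_i$ and the transition map agree after composition with the map to $B|_{U_i}$, so they agree after increasing $m'$. There are only finitely many $i$.

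**Lemma 4.1.** *Let $m\ll m'$, and let $\pi:H\to\bar H$ be a surjection of $A$-algebras with $i$-local kernel. Let $u:F_{m'}\to H$ and $v:B\to\bar H$ be $A$-algebra maps with $\pi u=v|_{F_{m'}}$. Then $v$ has a lift $B\to H$ that agrees with $u$ on $F_m$.*

*Proof.* Let $j:U_i\to X$ be the inclusion. Since the kernel is $i$-local,
$$H=\bar H\times_{j_*j^*\bar H}j_*j^*H.$$
So lifts of any map along $\pi$ correspond bijectively to lifts of its restriction to $U_i$. We may therefore work on $U_i$.

Define $w:P_i\to H$ to be $ub_i$ on $P'_i$. Send each remaining variable $x_\lambda$ to any lift of $v\rho_i(x_\lambda)$. Then $\pi w=v\rho_i$, so $w\iota_i$ lifts $v$. Its restriction to $F_m$ is $ub_ia_i=u|_{F_m}$. $\square$

For each $m$, choose a chain
$$m=m_r\ll m_{r-1}\ll\cdots\ll m_0=:m^+,$$
taking $0^+=0$. Let $\mathrm{Lift}_m$ be the set of $A$-algebra maps $F_m\to C$ that lift $F_m\to B\to\bar C$.

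**Lemma 4.2.** *For every $u\in\mathrm{Lift}_{m^+}$ and every $l\geq m^+$, some element of $\mathrm{Lift}_l$ agrees with $u$ on $F_m$.*

*Proof.* Apply Proposition 3.1 to $F_{m^+}\to B$, obtaining
$$F_{m^+}\to Q=Q^r\to\cdots\to Q^0=B.$$
Start with the identity of $B$ and apply Lemma 4.1 at each step of the tower. This gives $A$-algebra sections $B\to Q^t$ that agree with the structure map on $F_{m_t}$. At the last step we obtain a section $\sigma:B\to Q$ that agrees with the structure map on $F_m$.

Write $Q$ as a filtered colimit of finitely presented $F_{m^+}$-algebras. The map $\sigma|_{F_l}$ factors, as an $A$-algebra map, through one of them, say $G$. The two maps
$$F_m\to F_l\to G,\qquad F_m\to F_{m^+}\to G$$
agree after mapping to $Q$. Passing to a later stage, we may assume that they are equal.

Regard $C$ as an $F_{m^+}$-algebra through $u$. By Proposition 3.1(b), the composite $G\to Q\to B\to\bar C$ lifts to an $F_{m^+}$-algebra map $G\to C$. The composite $F_l\to G\to C$ is the required element. $\square$

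Choose integers $l_0=0$ and $l_{j+1}>l_j^+$. Start with the structure map $u_0:A\to C$. Lemma 4.2 gives elements $u_j\in\mathrm{Lift}_{l_j^+}$ such that $u_{j+1}$ and $u_j$ agree on $F_{l_j}$. The maps $u_j|_{F_{l_j}}$ are compatible, and they define the required lift $B\to C$.

### 4.2. The general case

Consider pairs $(B',\Lambda')$, where $B'\subset B$ is a graded $\mathcal D$-subalgebra containing the image of $A$, and $\Lambda'=(\Lambda'_i)$ is a family of subsets $\Lambda'_i\subset\Lambda_i$. Put $P'_i=A|_{U_i}\{x_\lambda:\lambda\in\Lambda'_i\}$. Call the pair *closed* if, for every $i$,
$$\iota_i(B'|_{U_i})\subset P'_i,\qquad\rho_i(P'_i)\subset B'|_{U_i}.$$

The map $A\to B$ is injective, since each $A|_{U_i}\to P_i$ is. The pair $(A,\emptyset)$ is closed, and so is the union of any chain of closed pairs. By Zorn's lemma, there is a maximal closed pair equipped with an $A$-algebra lift $B'\to C$.

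Suppose that $B'\ne B$. Choose a homogeneous map from a line bundle to $B$ whose image is not contained in $B'$. Repeat the following two steps alternately, countably many times.

- For each line bundle $L$ chosen so far and each $i$, add the finitely many variables that occur in the images under $\iota_i$ of a finite generating set of $L(U_i)$.
- For each new variable $x_\lambda$, with $\lambda\in\Lambda_i$, use (F1) to choose a homogeneous map from a line bundle to $B$ whose image contains $\rho_i(x_\lambda)$.

Let $B''$ be generated over $B'$ by all the chosen line bundles, and let $\Lambda''$ be the enlarged family of index sets. Then $(B'',\Lambda'')$ is closed and $B''\ne B'$. On $U_i$, the maps
$$b\mapsto1\otimes\iota_i(b),\qquad b'\otimes x\mapsto b'\rho_i(x)$$
exhibit $B''$ as a retract, under $B'$, of
$$B'\otimes_{P'_i}P''_i=B'\{x_\lambda:\lambda\in\Lambda''_i\setminus\Lambda'_i\}.$$
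Thus $B'\to B''$ is locally projective.

By construction, there is a surjection $\pi:B'\otimes\mathbb F(V)\to B''$, with $V$ a countable sum of line bundles in various degrees. On $U_i$ it has a $B'$-algebra section $\tau_i$, by projectivity. Its kernel on $U_i$ is therefore the $\mathcal D$-stable ideal generated by the elements $y-\tau_i\pi(y)$, where $y$ runs through countably many homogeneous generators of $V(U_i)$.

By (F1), the kernel is globally generated, as a $\mathcal D$-stable ideal, by the images of countably many line bundles. Each of these relations involves only finitely many summands of $V$. Hence $B''$ is a sequential colimit of finitely presented $B'$-algebras.

By §4.1, the lift extends from $B'$ to $B''$. This contradicts maximality and proves Theorem B. $\square$

## 5. Proof of Theorem A

### The model structure

We use the recognition theorem [H1, Theorem 2.1.19] in the following form. Suppose that a class $W$ of maps in a locally presentable category has the two-out-of-three property and is closed under retracts. If
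$$\mathsf I\text{-inj}=W\cap\mathsf J\text{-inj}\qquad\text{and}\qquad\mathsf J\text{-cell}\subset W,$$
then $\mathsf I$ and $\mathsf J$ generate a model structure with weak equivalences $W$. Take $W$ to be the quasi-isomorphisms.

Let $p:C\to\bar C$ have kernel $K$. By adjunction and Lemma 2.1(2), $p$ lies in $\mathsf J$-inj exactly when $p_m$ is a soft surjection for all $m\ge1$. Likewise, $p$ lies in $\mathsf I$-inj exactly when all the maps
$$\phi_m:C_m\to\bar C_m\times_{Z_{m-1}\bar C}Z_{m-1}C\qquad(m\geq0,\ Z_{-1}=0)$$
are soft surjections. The kernel of $\phi_m$ is $Z_mK$.

All the $\phi_m$ are surjective if and only if $p$ is a quasi-isomorphism that is surjective in positive degrees. This is the usual description of trivial fibrations of chain complexes [DS, Proposition 7.19], applied on affine opens. In that case $p_0=\phi_0$ is surjective too, and $K$ is exact. Lemma 2.1(3) now gives $\mathsf I\text{-inj}=W\cap\mathsf J\text{-inj}$.

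On an affine open, a subbundle has a complement, $E=E'\oplus E''$. A pushout of a map in $\mathsf J$ then has the form
$$A\to A\otimes\operatorname{Sym}(\mathcal D\otimes\operatorname{Disk}^m(E'')).$$
In characteristic zero, every positive symmetric power of a contractible complex is contractible, being a summand of a tensor power. So this map is a quasi-isomorphism. Filtered colimits are exact, and therefore $\mathsf J\text{-cell}\subset W$.

This proves that the model structure exists and that (1)⇔(2). It is finitely generated by (F2).

### Properness

We check both conditions on affine opens. Right properness follows from right properness of non-negatively graded complexes of vector spaces, since fibrations are surjective in positive degrees.

For left properness, it suffices to treat one cell, by transfinite induction and passage to retracts. On an affine open, a cell has the form $A\to A\otimes\operatorname{Sym}V$, with $V=\mathcal D\otimes E''[m]$ and $dV\subset A$. Filter by polynomial degree. The graded pieces are $A\otimes\operatorname{Sym}^aV$, where $\operatorname{Sym}^aV$ is flat and has zero differential. A quasi-isomorphism $A\to A'$ induces quasi-isomorphisms on these pieces, and hence on the pushouts.

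### The cofibrations

**(2)⇒(3).** Restriction to an affine open $U$ preserves colimits and sends generating cofibrations to generating cofibrations. So $f|_U$ is a cofibration. On $U$, lifting against $\mathsf I$ just means that every $\phi_m$ is surjective. The maps with $(E',E)=(0,\mathcal O)$ already detect this, so they generate the cofibrations on $U$.

**(3)⇒(4)** is immediate.

**(4)⇒(5).** The graded map underlying a relative Sullivan algebra is a differential polynomial extension. On an affine open, its retracts lift against surjections, and so are projective.

**(5)⇒(1).** Let $f:A\to B$ satisfy (5). Let $p:C\to\bar C$ be a trivial fibration of dg $A$-algebras with kernel $K$, and let $v:B\to\bar C$ be a map of dg $A$-algebras. We have seen that $p$ is surjective and that all $K_m$ and $Z_mK$ are soft. Theorem B gives a lift $s^{(0)}:B\to C$ of graded $A$-algebras. It trivially commutes with $d$ on $B_0$.

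Let $m\geq1$, and suppose that a graded lift $s=s^{(m-1)}$ commutes with $d$ in degrees less than $m$. Define $H\subset B\times_{\bar C}C$ by
$$
H_e=\begin{cases}
\{(b,s(b)):b\in B_e\},&e<m,\\
\{(b,c)\in B_m\times_{\bar C_m}C_m:dc=s(db)\},&e=m,\\
B_e\times_{\bar C_e}C_e,&e>m.
\end{cases}
$$
Every element $(b,c)$ of $H$ of degree at most $m$ satisfies $dc=s(db)$. If a product has degree $m$, then either both factors lie in the graph of $s$, or one factor has degree zero and lies in that graph. In both cases the Leibniz rule shows that the product lies in $H_m$. Thus $H$ is a graded $\mathcal D$-subalgebra. It contains the image of $A$.

The projection $H\to B$ is an isomorphism in degrees below $m$. In degree $m$, it is the pullback of $\phi_m$ along $b\mapsto(v(b),s(db))$. In higher degrees, it is a pullback of $p$. Hence it is a soft surjection.

By Theorem B, $H\to B$ has a section under $A$. The second component of this section is a graded lift $s^{(m)}$ that agrees with $s^{(m-1)}$ below degree $m$ and commutes with $d$ through degree $m$.

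The maps $s^{(m)}$ stabilize in each degree. Their limit is a dg lift of $v$, so $f$ is a cofibration. $\square$

### Koszul–Tate resolutions

Let $A\to B$ be a map of $\mathcal D$-algebras, for example the quotient of a jet algebra by a differential ideal. Call a factorization $A\to R\to B$ in $\mathsf{dgA}(X)$ a *local Koszul–Tate resolution* if $R\to B$ is a quasi-isomorphism and $A\to R$ is, locally on $X$, a retract of a relative Sullivan algebra.

**Corollary 5.1.** *The local Koszul–Tate resolutions are exactly the cofibrant replacements of $B$ in $A\downarrow\mathsf{dgA}(X)$. There is a functorial one that is a twisted relative Sullivan algebra. Every local Koszul–Tate resolution maps to it by a global quasi-isomorphism under $A$ and over $B$, unique up to homotopy.*

*Proof.* The first assertion is (1)⇔(4). The small object argument for $\mathsf I$ gives a functorial factorization whose second map is a trivial fibration. Lifts of a cofibration against a trivial fibration exist and are unique up to homotopy. They are quasi-isomorphisms here by two-out-of-three. $\square$

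**Remark 5.2 (twisting is necessary).** Let $0\to\mathcal O\to E\to V\to0$ be a non-split extension of vector bundles. Put $B=\mathcal O\otimes_{\mathbb F(\mathcal O)}\mathbb F(E)$, where the generator of $\mathbb F(\mathcal O)$ maps to $1\in\mathcal O$. This is the jet algebra of an affine bundle without sections, such as the bundle of connections on a line bundle of nonzero degree on a projective curve.

The algebra $B$ is cofibrant. It has no map to $\mathcal O$, because such a map would split the extension. Therefore it is not a retract of any dg algebra whose underlying graded algebra is a symmetric algebra.

## 6. Descent: proof of Theorem C

Let $\mathsf{Desc}$ be the category of families $A_S\in\mathsf{dgA}(U_S)$, indexed by the nonempty subsets $S\subset\{1,\dots,n\}$, with transitive maps $A_S|_{U_{S'}}\to A_{S'}$ for $S\subset S'$. Call a family **cartesian** if these maps are quasi-isomorphisms.

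The restriction functors are left Quillen. So $\mathsf{Desc}$ has the usual Reedy model structure for an inverse category ([HS, §17]; the proof is that of [H1, Theorem 5.1.3]). Its weak equivalences and cofibrations are componentwise. A family is fibrant when every matching map
$$A_S\to\lim_{S'\supsetneq S}(U_{S'}\hookrightarrow U_S)_*A_{S'}$$
is a fibration. Restriction $\mathsf{dgA}(X)\to\mathsf{Desc}$ is left Quillen, with right adjoint $(A_S)\mapsto\lim_Sj_{S*}A_S$.

**Theorem C, precise form.** *The derived unit of this adjunction is always a weak equivalence. The derived counit is a weak equivalence on cartesian families. Thus restriction identifies the homotopy theory of $\mathsf{dgA}(X)$ with that of cartesian families.*

*Proof.* Let $(A_S)$ be fibrant and cartesian, and fix $i$. We claim that the projection
$$\big(\lim_Sj_{S*}A_S\big)|_{U_i}\to A_{\{i\}}\tag{6.1}$$
is a quasi-isomorphism.

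Put $M_S=A_S(U_S\cap U_i)$. The sections of the source of (6.1) over $U_i$ form the complex $\lim_SM_S$. The matching maps of $M$ are surjective in positive degrees. So this limit is the homotopy limit in non-negatively graded complexes of vector spaces.

The maps $M_S\to M_{S\cup\{i\}}$ are quasi-isomorphisms, because the family is cartesian. The functor $S\mapsto S\cup\{i\}$, with values in the poset of subsets containing $i$, is left adjoint to the inclusion. It is therefore homotopy initial. That poset has initial object $\{i\}$. Hence
$$\operatorname{holim}_SM_S\simeq\operatorname{holim}_SM_{S\cup\{i\}}\simeq M_{\{i\}},$$
and the composite is the projection. This proves the claim.

For $i\in S$, the counit at $S$ is the restriction of (6.1) to $U_S$, followed by a transition map. So it is a quasi-isomorphism.

For $A\in\mathsf{dgA}(X)$, take a fibrant replacement $(A|_{U_S})\to(A'_S)$. The family $(A'_S)$ is cartesian. The restriction to $U_i$ of the derived unit, followed by (6.1), is the quasi-isomorphism $A|_{U_i}\to A'_{\{i\}}$. So the derived unit is a quasi-isomorphism. $\square$

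## 7. Sharpness

*Proof of Theorem D.*

**(1)⇒(2).** We may assume that $X$ is connected, hence integral. The inclusion of a nonempty affine open $U$ is an affine morphism. Its complement is therefore empty or of pure codimension one [EGA, 21.12.7]. As $X$ is regular, the complement is the support of an effective Cartier divisor. Thus $U=X_s$ for a section $s$ of a line bundle. So $X$ is divisorial, and Theorem A applies.

**(2)⇒(3).** On an affine open, a cofibrant algebra is a retract of a differential polynomial algebra over $\mathcal O$, which is flat.

**(3)⇒(1).** Let $M$ be a $\mathcal D_X$-module. A cofibrant replacement of the square-zero extension $\mathcal O\oplus M$, placed in degree zero, is surjective in degree zero. So $M$ is a quotient of a flat quasi-coherent sheaf.

Let $U,V$ be affine opens, and put $W=U\cap V$. We show that $W$ is affine. Choose an ideal $\mathfrak a\subset\mathcal O(U)$ defining $U\setminus W$. Let $j:U\to X$ be the inclusion, and put $M=j_*(\mathcal D_U\mathfrak a)$. Then
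$$M(U)=\mathcal D(U)\mathfrak a,\qquad M(V)=M(W)=\mathcal D(W).$$

Choose a surjection $F\to M$ with $F$ flat. Since $V$ is affine, $1\in M(V)$ lifts to $F(V)$. Hence $1$ lies in the image of $F(W)\to M(W)$. Flatness, applied to a finite cover of $W$ by principal opens of $U$, gives
$$F(W)=\mathcal O(W)\otimes_{\mathcal O(U)}F(U).$$
It follows that $1=\sum_lP_lf_l$ for some $P_l\in\mathcal D(W)$ and $f_l\in\mathfrak a$.

For right multiplication, $\mathcal D_U/\mathcal O_U$ is filtered by vector bundles on the affine scheme $U$, so it is projective. Thus $\mathcal O_U\subset\mathcal D_U$ has a right $\mathcal O_U$-linear retraction. Applying it to $1=\sum_lP_lf_l$ shows that the $f_l$ generate the unit ideal of $\mathcal O(W)$. Each $W_{f_l}=U_{f_l}$ is affine. By the standard affineness criterion [Ha, Exercise II.2.17], $W$ is affine. $\square$

Finally, the softness condition cannot be omitted: the theorem of [DPP1] is false if it is transcribed verbatim to projective curves of positive genus.

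**Proposition 7.1.** *Let $X$ be a smooth, projective, geometrically connected curve of genus at least one, and let $\mathcal D=\mathcal D_X$. There is no model structure on $\mathsf{dgA}(X)$ whose weak equivalences are the quasi-isomorphisms and whose fibrations are all the maps surjective in positive degrees.*

*Proof.* Suppose there is one. Let $Q$ be a cofibrant replacement of the square-zero extension $\mathcal O\oplus\mathcal O$ in degree zero. Put $\mathfrak m=\ker(Q_0\to\mathcal O)$ and $P=\mathfrak m/\mathfrak m^2$. Then $P$ surjects onto $\mathcal O$, so $P\ne0$.

For an algebra $R$ in degree zero, let $R[\epsilon]$ have $|\epsilon|=1$ and $d\epsilon=1$. Dg maps $Q\to R[\epsilon]$ correspond bijectively to algebra maps $Q_0\to R$. A surjection $R\to\bar R$ gives a trivial fibration $R[\epsilon]\to\bar R[\epsilon]$. So $Q_0$ lifts against all surjections of $\mathcal D$-algebras.

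Given an epimorphism $N\to P$ of $\mathcal D$-modules, lift $Q_0\to Q_0/\mathfrak m^2=\mathcal O\oplus P$ to the square-zero extension $\mathcal O\oplus N$. The lift sends $\mathfrak m$ to $N$ and kills $\mathfrak m^2$, so it splits $N\to P$. Hence $P$ is a projective $\mathcal D$-module.

Choose a nonzero $\mathcal O$-linear map $L\to P$ from a line bundle. By (F1), $P$ is a quotient, and hence a summand, of a direct sum of modules $\mathcal D\otimes L'$ with $\deg L'<\deg L$. Each such module has an exhaustive filtration with quotients $T_X^{\otimes a}\otimes L'$. These have degree less than $\deg L$, because $\deg T_X\le0$. So the direct sum receives no nonzero map from $L$, a contradiction. $\square$
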